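\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\G}{\mathfrak{G}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\mathfrak{str}}
\newcommand{\sgn}{\mathfrak{sgn}}

\begin{document}

\title[Identities of the generalized Grassmann algebra]
{The identities of the generalized Grassmann algebra and of its
supertraces: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dor, Kanel-Belov and Vishne defined a generalized Grassmann algebra $\G$ over
an arbitrary commutative ring, and showed that its identities are the
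consequences of $[x,[y,z]]=0$. We prove this theorem by one parity observation
and one substitution. The description of the co-modules follows in a few lines.

The same method gives a basis for the ungraded multilinear identities of
generalized supertraces. The four identities proposed for this purpose turn
out to be insufficient when traces are nested. We supply the missing ones and
prove the corrected theorem over every ring.
\end{abstract}

\maketitle

\section{Introduction and Notation}

Throughout, $C$ is an arbitrary commutative ring with $1$, and algebras are
associative and unital. Section~\ref{sec:G} applies without change to the free
algebra without unit. The role of the unit for traces is explained in
\S\ref{sec:concl}.

Let $X=\{x_1,x_2,\dots\}$. For a $C$-algebra $A$, we write
$\id(A)\subseteq C\langle X\rangle$ for its T-ideal of polynomial identities.
The $S_n$-module of multilinear polynomials in $x_1,\dots,x_n$ is denoted by
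$P_n$, and $P_n/(P_n\cap\id(A))$ is the $n$-th \emph{co-module} of $A$.

The identities of the Grassmann algebra are generated by the \emph{Grassmann
identity} $[x,[y,z]]=0$. This is due to Krakowski and Regev \cite{KR} in
characteristic zero, and to Giambruno and Koshlukov \cite{GK} over infinite
fields of odd characteristic. In characteristic $2$, anticommuting generators
commute. Dor, Kanel-Belov and Vishne \cite{DKV} avoid this collapse by
replacing the sign $-1$ with a variable sign $1-\e_i\e_j$. The resulting
algebra $\G$ has the expected identities over every ring. This is
\cite[Theorem~2.4]{DKV}, and our first aim is a shorter proof of it.

\begin{thm*}[Theorem~\ref{thm:main}]
Over every $C$, the T-ideal $\id(\G)$ is generated by $[x,[y,z]]$.
\end{thm*}

In \cite{DKV}, the Grassmann identity is verified through three lemmas and a
double induction on words. The converse goes through a reduction to
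multihomogeneous polynomials and an inductive series of substitutions. Here the
first half comes down to the fact that $g$, $h$ and $g+h$ cannot all be odd.
The second half is a single substitution. We also recover the co-modules
\cite[Theorems~2.25 and~2.28]{DKV}, without constructing the endomorphisms of
$\G$ used there (Theorem~\ref{thm:comodule}).

The other basis theorem of \cite{DKV} concerns a generalized supertrace,
regarded as a linear function $F$ on an ungraded algebra. According to
\cite[Theorem~3.27]{DKV}, its multilinear identities are generated by
\begin{align}
F(F(x)y)&=F(x)F(y), \tag{T1}\label{T1}\\
F(xF(y))&=F(x)F(y), \tag{T2}\label{T2}\\
[x,F[y,z]]&=0, \tag{T3}\label{T3}\\
[F(x),[F(y),z]]&=0. \tag{T4}\label{T4}
\end{align}
This statement is false as it stands. The identity
\begin{equation}
F[x,[F(y),z]]=0 \tag{T5}\label{T5}
\end{equation}
holds for every supertrace, and does not follow from these four, with or
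without a unit (Proposition~\ref{prop:missing}). In the presence of a unit one
must also record that
\begin{equation}
[x,F(1)]=0. \tag{T6}\label{T6}
\end{equation}
Nothing else is missing.

\begin{thm*}[Theorem~\ref{thm:trace}]
Over every $C$, the multilinear identities of the free $\Sigma$-superalgebra
with $\Sigma$-supertrace are generated by \eqref{T1}--\eqref{T6}. Those in
which $F$ is applied only to nonempty words in $X$ follow from
\eqref{T1}--\eqref{T4}.
\end{thm*}

The last sentence covers the polynomials that appear in the standard form of
\cite{DKV}. There, the coefficients are separated by several nested inductions
on paths and loops of matrix units. We separate them by one extremal choice.

Several ingredients are borrowed. The spanning set of Lemma~\ref{lem:span} is
classical \cite{La,KR}. Bhupatiraju, Etingof, Jordan, Kuszmaul and Li showed
that it is a basis of the relatively free algebra over $\Z$
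\cite[Propositions~3.1 and~3.2]{BEJKL}; the standard device of shifting
variables by central indeterminates also appears in that paper. The multilinear
rank $2^{n-1}$ of the relatively free algebra over any ring is also obtained by
Dotsenko \cite{Do}. Declaring the generators of $\G$ even or odd is an idea of
\cite[Proposition~2.12]{DKV}, where $2$ is assumed invertible. Our point is that
this loses nothing over $\Z$, and so it proves relations between signs over all
rings. The relation in Lemma~\ref{lem:sign} is deduced in \cite{DKV} from their
main theorem, and we reverse the order. Tensoring a trace with $\G$, and testing
a normal form on $1$'s and generators, also come from \cite{DKV}.

None of these results is assumed below. Numbered references to \cite{DKV}, and
the correction, concern its arXiv version.

\section{The Generalized Grassmann Algebra}\label{sec:G}

\begin{dfn}[\cite{DKV}]
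Let $C[\e]$ be the commutative $C$-algebra generated by
$\theta,\e_1,\e_2,\dots$ with relations $\theta^2=2$ and $\e_i^2=\theta\e_i$.
The algebra $\G$ is generated over the central ring $C[\e]$ by
$e_1,e_2,\dots$, with relations $[e_i,e_j]=\e_i\e_je_ie_j$, that is,
\begin{equation}\label{eq:rel}
e_je_i=(1-\e_i\e_j)e_ie_j\qquad\text{for all }i,j.
\end{equation}
\end{dfn}

Each relation of $C[\e]$ is a monic quadratic in one new variable. Hence
$C[\e]$ is a free $C$-module on the elements $\e_I=\prod_{i\in I}\e_i$ and
$\theta\e_I$, where $I$ is finite. Note also that $(1-\e_i\e_j)^2=1$.

\begin{thm}\label{thm:main}
Over every $C$, the T-ideal $\id(\G)$ is generated by $[x,[y,z]]$.
\end{thm}

\subsection{Generalized Signs}

Grade $\G$ by $\Sigma=\bigoplus_{\N}\Z/2\Z$, giving $C[\e]$ degree $0$ and
giving $e_i$ the $i$-th basis vector as its degree. For $g,h\in\Sigma$ put
\[
\chi(g,h)=\prod_{i,j\,:\ g_i=h_j=1}(1-\e_i\e_j).
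\]
This is the sign $\exp(\e_g\e_h)$ of \cite{DKV}. It is symmetric, and its square
is $1$. By \eqref{eq:rel}, elements $u,v\in\G$ of degrees $g,h$ satisfy
$vu=\chi(g,h)uv$.

\begin{lem}\label{lem:sign}
For all $g,h,k\in\Sigma$ we have
$\bigl(1-\chi(g,h)\bigr)\bigl(1-\chi(g+h,k)\bigr)=0$. Consequently, $\G$
satisfies the Grassmann identity.
\end{lem}

\begin{proof}
It suffices to prove the formula for $C=\Z$. An element of $\Z[\e]$ is a
polynomial over the domain $\Z[\sqrt2]$ of degree at most $1$ in each $\e_i$. It
is therefore zero if it vanishes under every specialization
$\e_i\mapsto 0$ or $\sqrt2$, and these are ring homomorphisms.

Fix one, and let $|g|\in\Z/2\Z$ be the sum of the $g_i$ for which
$\e_i\mapsto\sqrt2$. Then $\chi(g,h)$ becomes $(-1)^{|g||h|}$. One of $|g|$,
$|h|$, $|g+h|$ is zero, so one of the two factors vanishes.

Finally, if $u,v,w\in\G$ have degrees $g,h,k$, then
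\[
[[u,v],w]=\bigl(1-\chi(g,h)\bigr)\bigl(1-\chi(g+h,k)\bigr)uvw=0. \qedhere
\]
\end{proof}

\subsection{The Identities of $\G$}

Let $\Gamma$ be the T-ideal generated by $[x,[y,z]]$. For a set
$I=\{i_1<\dots<i_{2k}\}$ of even size, write
$[x]_I=[x_{i_1},x_{i_2}]\cdots[x_{i_{2k-1}},x_{i_{2k}}]$, with
$[x]_\emptyset=1$.

\begin{lem}\label{lem:span}
Modulo $\Gamma$, every $f(x_1,\dots,x_n)$ has the form $\sum_I f_I\,[x]_I$,
where each $f_I$ is a linear combination of ordered monomials
$x_1^{a_1}\cdots x_n^{a_n}$.
\end{lem}

\begin{proof}
Modulo $\Gamma$ commutators are central. Sorting the letters of a word thus
leaves a combination of ordered monomials times products of commutators of
letters. Moreover,
\[
0\equiv[[xy,y],z]=[[x,y]y,z]\equiv[x,y][y,z].
\]
So a product of commutators vanishes when two adjacent entries agree, and is
therefore an alternating function of its entries.
\end{proof}

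To see that an element of $\G$ is nonzero, we map it to an algebra with a
visible basis. Let $\E$ be the free $C[\e][\lambda_1,\dots,\lambda_n]$-module on
symbols $\bar e_I$, $I\subseteq\{1,\dots,n\}$, where the $\lambda_i$ are
commuting indeterminates. Set $\bar e_I\bar e_J=0$ if $I$ meets $J$, and
otherwise
\[
\bar e_I\bar e_J=\prod_{i\in I,\ j\in J,\ i>j}(1-\e_i\e_j)\cdot\bar e_{I\cup J}.
\]
This product is associative, because both bracketings of three disjoint sets
collect one factor for each inverted pair. The elements
$\bar e_i=\bar e_{\{i\}}$ satisfy \eqref{eq:rel}. Hence there is a homomorphism
$\pi\colon\G\to\E$ with
\[
\theta\mapsto\theta,\qquad \e_i\mapsto\e_i,\qquad e_i\mapsto\bar e_i,\qquad
e_{n+i}\mapsto\lambda_i\qquad(1\le i\le n),
\]
which sends all remaining $\e_j$ and $e_j$ to $0$. For even
$I\subseteq\{1,\dots,n\}$ it gives
\begin{equation}\label{eq:value}
\pi([e]_I)=\e_I\bar e_I .
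\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:sign} gives $\Gamma\subseteq\id(\G)$. Let $f\notin\Gamma$, and
write $f\equiv\sum f_I[x]_I$ as in Lemma~\ref{lem:span}. Choose $I$ minimal
under inclusion with $f_I\ne0$. Substitute $e_{n+i}+e_i$ for $x_i$ when
$i\in I$, and $e_{n+i}$ for $x_i$ otherwise, and apply $\pi$.

The $\lambda_i$ are central, so $[x]_J$ goes to $0$ unless $J\subseteq I$. By
minimality, only the term $J=I$ remains. The product $[x]_I$ goes to
$\e_I\bar e_I$, which is annihilated by each $\bar e_i$ with $i\in I$. So $f$
goes to $f_I(\lambda_1,\dots,\lambda_n)\,\e_I\bar e_I\neq0$, and
$f\notin\id(\G)$.
\end{proof}

\subsection{The Co-modules of $\G$}

For $\sigma\in S_n$, let $\sgn(\sigma)$ be the product of the elements
$1-\e_{\sigma(i)}\e_{\sigma(j)}$ over all $i<j$ with $\sigma(i)>\sigma(j)$. Let
$\phi_\sigma$ be the automorphism of $\G$ that permutes the indices by $\sigma$.
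As in \cite{DKV}, $C[\e]_n$ denotes the $C$-span of the $\sgn(\sigma)$, with the
action $\sigma\cdot\alpha=\sgn(\sigma)\phi_\sigma(\alpha)$.

\begin{thm}\label{thm:comodule}
For $n\geq1$, the $n$-th co-module of $\G$ is isomorphic to $C[\e]_n$ as an
$S_n$-module, and is free of rank $2^{n-1}$ over $C$.
\end{thm}

\begin{proof}
By \eqref{eq:rel}, $e_{\sigma(1)}\cdots e_{\sigma(n)}=\sgn(\sigma)e_1\cdots e_n$.
So each $f\in P_n$ satisfies $f(e_1,\dots,e_n)=\psi(f)e_1\cdots e_n$ for some
$\psi(f)\in C[\e]_n$, which is unique, as $\pi$ shows. The map $\psi$ is onto and
kills identities. Applying $\phi_\sigma$ gives
$\psi(\sigma f)=\sigma\cdot\psi(f)$.

By Lemma~\ref{lem:span}, the co-module is spanned by the $2^{n-1}$ elements
$b_I=\bigl(\prod_{j\notin I}x_j\bigr)[x]_I$, with the product in increasing
order. Now $\psi(b_I)$ is $\e_I$ times factors $1-\e_i\e_j$ with $j\notin I$. It
is therefore $\e_I$ plus multiples of $\e_J$ with $J\supsetneq I$. Such elements
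are linearly independent, which proves both claims.
\end{proof}

\section{Generalized Supertraces}

\subsection{The Identities}

\begin{dfn}[\cite{DKV}]
A \emph{$\Sigma$-superalgebra} is a $\Sigma$-graded $C[\e]$-algebra. For $a,b$
of degrees $g,h$, put $\{a,b\}=ab-\chi(g,h)ba$. A \emph{$\Sigma$-supertrace} is a
degree-preserving $C[\e]$-linear map $\str$ from the algebra to itself such that
\[
\{\str(a),b\}=0,\qquad \str\{a,b\}=0,\qquad \str(a\,\str(b))=\str(a)\str(b).
\]
\end{dfn}

Let $C\langle X,F\rangle$ be the free algebra with a linear function $F$. Its
basis consists of the \emph{monomials}: products of letters and of factors
$F(\mu)$, where $\mu$ is again a monomial. A \emph{word} is a monomial without
$F$. The \emph{consequences} of a set of polynomials form the least ideal that
contains them and is closed under $F$ and under substitutions.

In this section, an \emph{identity} is an element of $C\langle X,F\rangle$ that
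vanishes in every $\Sigma$-superalgebra when $F$ is read as a
$\Sigma$-supertrace. Equivalently, it is an identity of the free
$\Sigma$-superalgebra with $\Sigma$-supertrace. The variables are not graded.

\begin{thm}\label{thm:trace}
Over every $C$, a multilinear element of $C\langle X,F\rangle$ is an identity
if and only if it is a consequence of \eqref{T1}--\eqref{T6}. A multilinear
identity in which $F$ is applied only to nonempty words is a consequence of
\eqref{T1}--\eqref{T4}.
\end{thm}

\begin{lem}\label{lem:hold}
The equations \eqref{T1}--\eqref{T6} are identities.
\end{lem}

\begin{proof}
Take $y,z,x$ homogeneous, of degrees $g,h,k$. Equation \eqref{T2} is an axiom.
It gives \eqref{T1}, since
$F(F(x)y)=\chi(k,g)F(yF(x))=\chi(k,g)F(y)F(x)=F(x)F(y)$. Equation \eqref{T6}
holds because $F(1)$ has degree $0$. In each of \eqref{T3}--\eqref{T5}, the
inner commutator yields the factor $1-\chi(g,h)$ and the outer one yields
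$1-\chi(g+h,k)$. Lemma~\ref{lem:sign} applies.
\end{proof}

\begin{prop}\label{prop:missing}
If $C\neq0$, then \eqref{T5} is not a consequence of \eqref{T1}--\eqref{T4}
and \eqref{T6}.
\end{prop}

\begin{proof}
The monomial $\mu=F(xF(y)z)$ has coefficient $1$ in \eqref{T5}. The consequences
of the other five identities are spanned by the elements obtained by
substituting monomials into one of them, and placing the result inside a
monomial. We check that $\mu$ occurs in no such element.

Each term of \eqref{T1}, \eqref{T2} and \eqref{T4} already has two $F$'s. Either
they are not nested, or the inner one is the first or last factor in the
argument of the outer one. This is not so in $\mu$. An instance of \eqref{T3} is
zero if a variable is replaced by $1$. Otherwise each of its terms has an $F$
that encloses at least two factors and leaves another factor outside, and $\mu$
has no such $F$. Finally, $\mu$ does not contain $F(1)$.
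\end{proof}

In particular, \eqref{T1}--\eqref{T4} cannot remove the nesting from $\mu$. This
is where the reduction to standard form in \cite{DKV} fails.

\subsection{A Normal Form}

We work in the quotient $\A$ of $C\langle X,F\rangle$ by the consequences of
\eqref{T1}--\eqref{T6}. All expressions are understood to be multilinear, and
every rewriting step preserves the set of letters involved.

Call the elements of $F(\A)$ \emph{traces}. By \eqref{T1} and \eqref{T2},
\[
F(ta)=tF(a),\qquad F(at)=F(a)t\qquad\text{for every trace }t.
\]
So products of traces are traces, and a central trace can be pulled out of any
position in a monomial. The traces $F(1)$ and $F[a,b]$ are central. So is the
commutator of two traces, as $[s,F(b)]=F[s,b]$.

The next lemma uses only \eqref{T1}--\eqref{T4}.

\begin{lem}\label{lem:exchange}
Let $\Phi(y,z)$ be a polynomial that is linear in $y$ and in $z$, and possibly
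involves other variables. For all traces $s,t$,
\begin{equation}\label{eq:exchange}
\Phi(s,t)+\Phi(t,s)=\Phi(st,1)+\Phi(1,ts).
\end{equation}
\end{lem}

\begin{proof}
The claim is symmetric in $y$ and $z$, and we may take $\Phi$ to be a monomial.
If $y$ and $z$ are factors of the same product, say $\cdots ycz\cdots$, the claim
follows from $sct+tcs=stc+cts$. This is $[s,[t,c]]=0$, an instance of
\eqref{T4}.

Otherwise, let $z$ be enclosed by at least as many $F$'s as $y$. Its innermost
enclosing factor $F(uzv)$ does not contain $y$. Write
$\Phi(y,z)=\Psi(y,F(uzv))$. When each of $y,z$ is a trace or $1$, the element
$F(uzv)-zF(vu)=F[u,zv]$ is a central trace, and can be moved next to $y$. Hence,
for such values,
\[
\Phi(y,z)=\Psi\bigl(y,zF(vu)\bigr)+\Psi\bigl(F(yuzv),1\bigr)
-\Psi\bigl(yzF(vu),1\bigr).
\]
In the last two terms, $y$ and $z$ are factors of the same product. In the
first, one $F$ fewer encloses $z$. Induction on the sum of the depths of $y$ and
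$z$ finishes the proof.
\end{proof}

A \emph{cycle} is a nonempty word that begins with its smallest letter. A
\emph{simple trace} is $F(c)$ for a cycle $c$. We order cycles and simple traces
by their first letters.

A \emph{padding} of a word $w$ is obtained by inserting any number of simple
traces between its letters and at its ends. A \emph{marking} $\tilde w$ is
obtained by replacing some letters $x$, possibly none, by commutators $[x,t]$
with simple traces $t$. We have $xt=tx+[x,t]$, and traces commute with $[x,t]$
by \eqref{T4}. Therefore
\begin{equation}\label{eq:pad}
\text{every padding of $w$ is a sum of elements $r\tilde w$,}
\end{equation}
where $r$ is a product of simple traces, possibly empty.

Let $uvz$ be a cycle, where $u$ is a nonempty word, $v$ is a word and $z$ is a
letter. Let $t$ be a simple trace. Consider the central traces
\begin{equation}\label{eq:central}
F[u,\tilde vz],\qquad F[u,t\tilde vz].
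\end{equation}
Let $R$ be the subalgebra generated by these, by $F(1)$, and by the simple
traces.

\begin{lem}\label{lem:R}
If $p$ is a padding of a word, then $F(p)\in R$.
\end{lem}

\begin{proof}
For the empty word, $F(p)=pF(1)$. Any other word is a rotation of a cycle. For
each factorization $uw$ of that cycle with $u$ nonempty, we prove that
\[
F(aub)\in R\quad\text{whenever $ba$ is a padding of $w$.}
\]
The lemma is the case where $u$ is one letter. We induct on the length of $w$.
If $w$ is empty, then $F(aub)=aF(u)b\in R$. So let $w=vz$, where $z$ is a
letter, and let $x$ be the first letter of $w$.

First, $F[u,d]\in R$ for every padding $d$ of $w$. Indeed, \eqref{T5} says that
$F[u,d't]=F[u,td']$ for traces $t$, so we may assume that $d$ ends with $z$. By
\eqref{eq:pad} we may then take $d=r\tilde vz$. If $r$ has at most one factor,
we have an element \eqref{eq:central}. A longer $r$ is shortened by
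\eqref{eq:exchange} for $\Phi(y,y')=yF[u,y'\tilde vz]$, which reads
\[
F[u,ts\tilde vz]=sF[u,t\tilde vz]+tF[u,s\tilde vz]-stF[u,\tilde vz].
\]

Next, if the padding $d$ begins with $x$, then $F(ud)\in R$ by the induction
hypothesis for $ux$. Hence
\begin{equation}\label{eq:du}
F(du)=F(ud)-F[u,d]\in R .
\end{equation}

Now consider $F(aub)$. If $b$ contains no letter of $w$, write $a=rd$, where $r$
is a product of simple traces and $d$ begins with $x$. Then
$F(aub)=rF(du)b\in R$. Otherwise write $b=rd$ in the same way. Expanding
$F[au,[r,d]]=0$ gives
\[
F(aurd)=F(aud)\,r+rF(dau)-F(drau).
\]
The first term lies in $R$ by the induction hypothesis for $ux$, and the other
two by \eqref{eq:du}.
\end{proof}

With $u,v,z,t$ as in \eqref{eq:central}, a \emph{block} on the cycle $uvz$ is
one of
\[
F[u,\tilde vz]\quad\text{(first kind)},\qquad
F([u,t]\tilde vz)\quad\text{(second kind)}.
\]
A \emph{normal element} is a multilinear product
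\begin{equation}\label{eq:normal}
F(1)^j\;t_1\cdots t_p\;[s_1,s_2]\cdots[s_{2q-1},s_{2q}]\;
B_1\cdots B_\ell\;\tilde w
\end{equation}
of the following form. The $t_i$ and $s_i$ are simple traces, and
$t_1<\dots<t_p$. The $B_i$ are blocks, in increasing order of their cycles, and
$w$ is a word. The simple traces other than the $t_i$, including those in the
blocks and in $\tilde w$, are called \emph{bracketed}. They are required to
increase from left to right.

\begin{lem}\label{lem:normal}
The normal elements span the multilinear part of $\A$.
\end{lem}

\begin{proof}
Consider products of a padding with copies of $F(1)$ and elements
\eqref{eq:central}. Their span contains the letters and is closed under
multiplication. By Lemma~\ref{lem:R} it is also closed under $F$, so it contains
every multilinear element. By \eqref{eq:pad} it remains to treat
$F(1)^jrB_1\cdots B_\ell\tilde w$, where the $B_i$ are of the form
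\eqref{eq:central}. Being central, they can be put in order. Convert them to
blocks, from right to left, by
\[
F[u,t\tilde vz]=F([u,t]\tilde vz)+tF[u,\tilde vz].
\]
Each extra $t$ passes the central factors on its left and joins $r$.

Commutators of traces are central, so sorting $r$ gives a combination of
products $t_1\cdots t_p[s_1,s_2]\cdots[s_{2q-1},s_{2q}]$ with
$t_1<\dots<t_p$. Each bracketed trace is an entry of a commutator, so replacing
it by $1$ kills the whole expression. By \eqref{eq:exchange}, interchanging two
bracketed traces therefore changes only the sign, and they can be sorted too.
\end{proof}

\subsection{Independence}

Let $D$ be the free algebra with an ordinary trace. This is the polynomial ring
over $C\langle X\rangle$ in central indeterminates $\tau_w$, one for each word up
to rotation, including the empty word. The map $\tr$ is linear over these
indeterminates, and $\tr(w)=\tau_w$. The \emph{type} of a monomial of
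$C\langle X,F\rangle$ is its value in $D$, with $F$ read as $\tr$. Distinct types
are distinct members of a $C$-basis of $D$. Write $f^\circ$ for the ordinary
polynomial obtained from $f$ by erasing every $F$.

\begin{lem}\label{lem:type}
Let $f$ be a multilinear identity, and let $f_\tau$ be the sum of its terms of
type $\tau$. Then $f_\tau^\circ\in\id(\G)$.
\end{lem}

\begin{proof}
Grade $D\otimes_C\G$ through $\G$. Since
$\{a\otimes u,b\otimes v\}=[a,b]\otimes uv$, the map $\tr\otimes1$ is a
$\Sigma$-supertrace. For $a_i\in\G$, the substitution
$x_i\mapsto x_i\otimes a_i$ sends $f$ to
$\sum_\tau\tau\otimes f_\tau^\circ(a_1,\dots,a_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
By Lemmas~\ref{lem:hold} and~\ref{lem:normal}, the first assertion follows if no
nontrivial combination $\sum\alpha_bb$ of normal elements in $x_1,\dots,x_n$ is
an identity. All monomials of \eqref{eq:normal} have the same type, which
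records $j$, $w$ and the set of cycles. By Lemma~\ref{lem:type} we may fix the
type, and must show that $\sum\alpha_bb^\circ\notin\id(\G)$.

Commutators are central in $\G$, so there
$[u,(\tilde vz)^\circ]=[u,v'z]\prod[x,t^\circ]$. Here the product runs over the
marked letters of $v$, and $v'$ consists of the unmarked ones. Thus each
$b^\circ$ equals, on $\G$, a word times a product of commutators of words. Call
the entries of these commutators the \emph{arms} of $b$. They are the marked
letters, the cycles of the bracketed traces, the word $u$ of each block, and the
word $v'z$ of each block of the first kind. The arms are nonempty and pairwise
disjoint, and each is a subsequence of $w$ or of a cycle. Let $I(b)$ be the set
of their last letters.

The set $I(b)$ determines $b$ within its type. Indeed, its letters in $w$ are
the marked letters of $w$. For a cycle $c$ with last letter $z$ there are three
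cases.
\begin{itemize}
\item If $I(b)$ misses $c$, then $F(c)$ is one of the $t_i$.
\item If $I(b)$ meets $c$ in $z$ alone, then $F(c)$ is bracketed.
\item Otherwise $c$ carries a block. Its word $u$ ends at the first letter of
$c$ in $I(b)$, and the later letters in $I(b)$, other than $z$, are the marked
ones. The block is of the first kind exactly when $z\in I(b)$.
\end{itemize}
The ordering rules in \eqref{eq:normal} then fix the place of every factor.

Give each letter a weight, namely its position in $w$ or in its cycle. Among the
$b$ with $\alpha_b\neq0$, take those with the fewest arms, and among them one
for which $I=I(b)$ has the largest total weight. Substitute $e_i$ for $x_i\in I$,
and $1$ for the other letters.

Suppose that $\alpha_{b'}\ne0$ and that $b'^{\circ}$ does not vanish. Then every
arm of $b'$ meets $I$. There are at least $|I|$ arms, so there are exactly $|I|$,
and each contains one letter of $I$. By the maximality of the weight, that letter
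is the last one in its arm. Hence $I(b')=I$ and $b'=b$.

Identify $I$ with its set of indices. Products of commutators in $\G$ are
alternating, so the sum takes the value $\pm\alpha_b[e]_I$. This is nonzero by
\eqref{eq:value}, which proves the first assertion.

For the second, suppose that $F$ is applied only to nonempty words. Each such
factor is a simple trace or has the form $F(vu)=F(uv)-F[u,v]$, where $uv$ is a
cycle. It thus lies in $R$ with no appeal to Lemma~\ref{lem:R}, and $F(1)$ does
not occur. The rest of the proof of Lemma~\ref{lem:normal} uses only
\eqref{T1}--\eqref{T4}. So these four identities reduce the polynomial to normal
elements, and for an identity all the coefficients vanish.
\end{proof}

\subsection{Concluding Remarks}\label{sec:concl}

An identity of non-unital $\Sigma$-superalgebras with $\Sigma$-supertrace holds
in the unital ones too. Theorem~\ref{thm:trace} therefore accounts for the
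multilinear identities of this kind as well, provided that $1$ may be used in
deriving consequences. If the unit is forbidden altogether and $C\neq0$, then no
finite list of multilinear identities suffices.

To see this, note that $[x,F^j[y,z]]=0$ is an identity for every $j\ge1$, by the
argument for \eqref{T3}. Suppose that it follows, without the unit, from
multilinear identities having fewer than $j$ symbols $F$ in each monomial. Then
$xF^j(yz)$ arises from a monomial $\nu$ of one of them, by substitution and
insertion into a larger monomial. If $\nu$ had three variables it would have $j$
symbols $F$. So, up to renaming, $\nu$ is $F^a(x)$, $F^a(xy)$ or $xF^a(y)$ for
some $a\ge0$. At most one other unit-free monomial has the type of $\nu$, and in
it $x$ and $y$ appear in the opposite order. The first two co-modules of $\G$
are free on $x$ and on $xy,yx$ respectively. By Lemma~\ref{lem:type}, $\nu$
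cannot occur in a unit-free multilinear identity, a contradiction.

\end{document}
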